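\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\FD}{\mathcal{FD}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\ch}{\mathrm{ch}}
\newcommand{\PD}{\mathrm{PD}}
\newcommand{\Sym}{\mathrm{Sym}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{questions}[theorem]{Questions}

\title[Finite dimensional detection]{Finite dimensional detection for three-manifold groups and hyperbolic groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

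\begin{document}

\begin{abstract}
Ramras, Willett and Yu proved the strong Novikov conjecture for the class $\FD$ of groups whose rational $K$--homology is detected by families of finite dimensional unitary representations. They showed that $\FD$ contains surface groups, and asked which three-manifold groups it contains. We answer this by computing the undetectable classes of every compact aspherical three-manifold. In particular, all finite covers of a closed aspherical three-manifold have fundamental group in $\FD$ exactly when the manifold is nonpositively curved. We also show that $\FD$ contains the two dimensional hyperbolic virtually special groups, and prove a combination theorem for splittings over abelian subgroups.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the reach of the finite dimensional approach to the strong Novikov conjecture due to Ramras, Willett and Yu \cite{RWY}. Let $\Gamma$ be a group with a finite classifying space. A continuous family
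$$\rho\colon X\to\Hom(\Gamma,U(n)),$$
with $X$ a finite complex, determines a bundle $E_\rho$ over $B\Gamma\times X$, and so a map $K_*(B\Gamma)\to K^*(X)$. The group belongs to the class $\FD$ if these maps are jointly rationally injective. They factor through analytic assembly, so groups in $\FD$ satisfy the strong Novikov conjecture. The central theorem of \cite{RWY} is that $\FD$ contains free groups, torsion free crystallographic groups and surface groups. That paper asks which three-manifold groups, which one-relator groups and which amalgams lie in $\FD$.

We answer the first question completely and the other two in part.
\begin{itemize}
\item Let $M$ be a compact aspherical three-manifold. Every finite index subgroup of $\pi_1M$ is in $\FD$ if and only if $M$ has nonempty boundary or admits a metric of nonpositive curvature (Theorem \ref{main}). For all other $M$ we compute exactly which classes escape detection (Theorem \ref{graph} and Proposition \ref{geom}). For instance, the mapping torus of a Dehn twist of a closed hyperbolic surface has fundamental group in $\FD$ if and only if the twisting curve separates.
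\item In a torsion free hyperbolic virtually compact special group, every nonzero class of top degree is detected. Such a group is in $\FD$ if it has cohomological dimension two (Theorem \ref{top}). By the recent preprints \cite{OA1,OA2}, this covers every torsion free one-relator group without Baumslag--Solitar subgroups.
\item A strengthened form of membership in $\FD$ passes to graphs of groups with abelian edge groups, provided that the vertex and edge groups are virtual retracts (Theorem \ref{comb}).
\end{itemize}

The simplest families are tori of characters. These see only cup products of degree one classes, and so say nothing about a homology sphere. One can do better by inducing characters from subgroups of finite index. The problem is then to show that every rational cohomology class becomes a sum of products of degree one classes in some finite cover, and all our positive results take this form. Conversely, we show that in dimension three a class missed by these families is missed by every family.

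The use of characters goes back to Lusztig \cite{Lu}, and the use of induction to \cite{RWY}. The closest later work on $\FD$ that we know of is by Ramras \cite{Ra}, who obtained negative results for spherical families of representations of the Heisenberg group and of property (T) groups. For closed three-manifolds of positive simplicial volume, detection of the fundamental class already follows from Sun's virtual domination theorems \cite{Su1,Su2}, so the main difficulty is in degree two. Our positive results rest on the virtual specialness theorems of Agol, Wise, Liu and Przytycki--Wise \cite{Ag13,Wi,Li,PW}. We borrow from \cite{Ag13,PW} the idea of assembling covers from solutions of gluing equations. For graph manifolds, we use the gluing equation and the quadratic form studied by Buyalo, Kobelskii, Neumann and Svetlov (see \cite{BS}). Button \cite{Bu} and Douba \cite{Do1,Do2} showed that certain curves in graph manifolds are forced to have eigenvalues that are roots of unity, and Lemma \ref{spectrum} is a variation on that theme.

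The strong Novikov conjecture is already known for all the groups considered here; our results are about what finite dimensional representations can detect. We have not been able to decide whether every virtually compact special group with a finite classifying space is in $\FD$.

\subsection*{Outline of the paper}
Section \ref{covsec} restates the problem in rational homology. Section \ref{gogsec} proves the combination theorem, and Section \ref{hypsec} treats hyperbolic groups. Section \ref{mfdsec} applies both to three-manifolds and ends with some open questions.

\section{Flat detection and finite covers}\label{covsec}

Homology and cohomology have rational coefficients unless others are shown. For a finite cover $p\colon Y'\to Y$, possibly disconnected, we write $p^!$ and $p_!$ for the transfers in homology and cohomology. The Chern character identifies the detecting map of a family $\rho$ with the slant product $x\mapsto \ch(E_\rho)/x$.

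\begin{definition}
Let $Y$ be a connected complex. Let $\cU(Y)\subseteq H_*(Y)$ consist of the classes $x$ with $\ch(E_\rho)/x=0$ for every family $\rho$ of representations of $\pi_1Y$. Let $\cV_k(Y)\subseteq H_k(Y)$ consist of the classes $x$ such that
$$\langle a_1\cdots a_k,\,p^!x\rangle=0$$
for every finite cover $p\colon Y'\to Y$ and all $a_i\in H^1(Y')$. Put $\cV(Y)=\bigoplus_k\cV_k(Y)$. We use the same notation for groups.
\end{definition}

Thus a group with finite classifying space is in $\FD$ exactly when $\cU(\Gamma)=0$. Note that $\cV_0$ and $\cV_1$ always vanish.

\begin{lemma}\label{natural}
\begin{enumerate}
\item The subspaces $\cU$ and $\cV$ are preserved by continuous maps. For a connected finite cover, $x\in\cU(Y)$ if and only if $p^!x\in\cU(Y')$, and likewise for $\cV$.
\item $\cU(Y)\subseteq\cV(Y)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Families and finite covers pull back along maps, which gives the first claim. Transfer preserves $\cV$ because covers can be composed. It preserves $\cU$ because $E_{\mathrm{Ind}\rho}$ is the direct image of $E_\rho$ \cite[Section 3]{RWY}, so that $\ch(E_\rho)/p^!x=\ch(E_{\mathrm{Ind}\rho})/x$. The converses hold because $p_*p^!$ is multiplication by the degree.

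For (2), consider the family of all characters of $\Z^m$, parametrized by the dual torus $\widehat{T}^m$. Its bundle has Chern character $\exp(\sum t_i\tau_i)$, where the $t_i$ and $\tau_i$ are dual bases of $H^1(T^m)$ and $H^1(\widehat T^m)$. Slant product with this class maps $H_k(T^m)$ isomorphically to $H^k(\widehat T^m)$, so $\cU(T^m)=0$. If $x\notin\cV(Y)$, then some $p^!x$ has nonzero image under a map to a torus, and $x\notin\cU(Y)$ by (1).
\end{proof}

\begin{definition}
Let $R^*(\Gamma)$ be the direct limit of the algebras $H^*(\Gamma')$ over the finite index subgroups $\Gamma'\le\Gamma$. All maps in this system are injective. For a subgroup $P\le\Gamma$, an element of $R^1(P)$ \emph{extends} if it is in the image of $R^1(\Gamma)\to R^1(P)$. We call $\Gamma$ \emph{toral} if $R^*(\Gamma)$ is generated by $R^1(\Gamma)$.
\end{definition}

Being toral is a commensurability invariant. Suppose $B\Gamma$ is finite. Then $\cV_k(\Gamma)=0$ exactly when the classes $p_!(a_1\cdots a_k)$ span $H^k(\Gamma)$, and in a regular cover such a class becomes a sum of products. So $\Gamma$ is toral if and only if $\cV(\Gamma')=0$ for all finite index $\Gamma'$, and in that case all these subgroups are in $\FD$. Free groups, free abelian groups, surface groups and their products with $\Z$ are toral.

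Recall that $P\le\Gamma$ is a \emph{virtual retract} if it is a retract of a finite index subgroup of $\Gamma$. Every element of $R^1(P)$ then extends.

The next lemma is our source of undetectable classes in degree two.

\begin{lemma}\label{obstruction}
Let $f\colon T^2\to Y$ be a map. Suppose that no injective character of $\Z^2$ occurs in $\rho\circ f_*$, for any finite dimensional unitary representation $\rho$ of $\pi_1Y$. Then $f_*[T^2]\in\cU(Y)$.
\end{lemma}

\begin{proof}
The characters occurring in a given family form a proper closed subset of $\widehat T^2$. They therefore lie in the complement $A$ of an open disc, and the associated homomorphism $C(\widehat T^2)=C^*(\Z^2)\to M_n(C(X))$ factors through $C(A)$. By \cite[Section 4]{RWY}, the detecting map is assembly followed by the map this homomorphism induces. Assembly for $\Z^2$ is the detecting map of the family of all characters. It sends $[T^2]$ into $H^2(\widehat T^2)$, and $H^2(A)=0$.
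\end{proof}

\section{Graphs of groups with abelian edge groups}\label{gogsec}

In this section $Y$ is a finite graph of finite connected aspherical complexes, with vertex spaces $Y_v$, edge spaces $Y_e$ and $\pi_1$--injective attaching maps. The fundamental groups are $G$, $G_v$ and $G_e$.

\begin{lemma}\label{glue}
For each $v$, let $\nu_v$ be a finitely supported measure on $H^1(Y_v)^k$ with nonnegative integer weights. Suppose that for each edge $e$, the measures at its two ends push forward to the same measure on $H^1(Y_e)^k$. Then there are a finite cover $Y'\to Y$ and an element $a\in H^1(Y')^k$ such that the preimage of $Y_v$ is a union of copies of $Y_v$, and $a$ restricts to $u$ on exactly $\nu_v(u)$ of them.
\end{lemma}

\begin{proof}
Take $\nu_v(u)$ copies of $Y_v$ labelled $u$. For each edge $e$, pair the copies at its two ends so that the labels agree on $Y_e$, and join each pair by a copy of $Y_e\times[0,1]$. The Mayer--Vietoris sequence provides $a$.
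\end{proof}

A class may be a sum of products on every vertex space without these expressions matching term by term along the edges. The next proposition gets around this.

\begin{proposition}\label{artinrees}
Suppose that the edge groups are free abelian. Let $x\in\cV_k(Y)$ be in the image of $\bigoplus_vH_k(Y_v)$. Let $\alpha\in H^k(Y)$, and suppose that for each $v$ the image of $\alpha$ in $R^k(G_v)$ is a sum of products of degree one classes that extend. Then $\langle\alpha,x\rangle=0$.
\end{proposition}

\begin{proof}
Pass to a finite regular cover on which the finitely many extensions involved are defined. Let $S_v$ and $S_e$ be the images of $H^1(Y)$ in $H^1(Y_v)$ and $H^1(Y_e)$. Now each $\alpha|_{Y_v}$ is the image of some $\omega_v\in\Lambda^kS_v$. Since $\Lambda^kS_e$ injects into $H^k(Y_e)$, the elements $\omega_v$ at the two ends of $e$ have the same image in $\Lambda^kS_e$.

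Let $L=H^1(Y;\Z)^k$, and let $L_v\subset S_v^k$ and $L_e\subset S_e^k$ be its images. The difference of the two pushforwards along each edge is a map
$$d\colon\bigoplus_v\Q[L_v]\to\bigoplus_e\Q[L_e]$$
of finitely generated modules over the Noetherian ring $\Q[L]$. Complete at the augmentation ideal. Completion is exact on such modules, so $\ker d$ is dense in the kernel of the completed map $\hat d$.

The map $[u]\mapsto\exp u$ naturally identifies the completion of $\Q[L_v]$ with $\prod_j\Sym^j(S_v\otimes\Q^k)$. Now $\Lambda^kS_v\otimes\Lambda^k\Q^k\cong\Lambda^kS_v$ is a natural direct summand of $\Sym^k(S_v\otimes\Q^k)$. We normalize the projection to it so that $u^k/k!\mapsto u_1\wedge\dots\wedge u_k$. By naturality $(\omega_v)_v\in\ker\hat d$. Approximating it through degree $k$ gives $\mu\in\ker d$ with
$$\sum_u\mu_v(u)\,u_1\wedge\dots\wedge u_k=\omega_v\qquad\text{for all }v.$$

Each $u\in L$ gives the element $([u|_{Y_v}])_v$ of $\ker d$, and $L\to L_v$ is onto. By adding large multiples of such elements, we can write a positive multiple of $\mu$ as the difference of two elements of $\ker d$ with nonnegative integer weights. Apply Lemma \ref{glue} to both. This gives a linear combination $\beta$ of two classes of the form $p_!(a_1\cdots a_k)$ that agrees with $\alpha$ on every vertex space. Hence $\langle\alpha,x\rangle=\langle\beta,x\rangle=0$.
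\end{proof}

\begin{theorem}\label{comb}
Suppose that the vertex groups are toral and the edge groups are free abelian. Suppose also that all elements of each $R^1(G_v)$ and $R^1(G_e)$ extend, as they do if these subgroups are virtual retracts. Then $G$ is toral.
\end{theorem}

\begin{proof}
The hypotheses pass to finite covers, so it is enough to show that each $x\in\cV_k(Y)$ is zero. After passing to a finite regular cover, every map $H^1(Y)\to H^1(Y_e)$ is onto. Let $t_e\in H^1(Y)$ be dual to $Y_e$, and let $\partial_ex\in H_{k-1}(Y_e)$ be the corresponding component of the Mayer--Vietoris boundary of $x$. For $b_i\in H^1(Y)$ we have
$$\langle b_1\cdots b_{k-1},\partial_ex\rangle=\pm\langle t_eb_1\cdots b_{k-1},x\rangle=0.$$
These products span $H^{k-1}(Y_e)$, so $\partial_ex=0$ and $x$ comes from the vertex spaces. By Proposition \ref{artinrees}, $x$ pairs trivially with all of $H^k(Y)$.
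\end{proof}

\section{Walls in hyperbolic groups}\label{hypsec}

We first show that classes in $\cV$ are also killed by products of degree one classes with certain infinite permutation modules as coefficients.

\begin{lemma}\label{walls}
Let $G$ be finitely generated and let $x\in\cV_k(G)$.
\begin{enumerate}
\item If $P$ is a virtual retract of $G$ and $c\in H^1(G;\Q[G/P])$, then the class $x\cap c\in H_{k-1}(G;\Q[G/P])=H_{k-1}(P)$ lies in $\cV_{k-1}(P)$.
\item Let $\Omega_1,\dots,\Omega_k$ be $G$--sets such that all finite intersections of stabilizers of points of $\bigsqcup\Omega_i$ are virtual retracts. If $c_i\in H^1(G;\Q[\Omega_i])$, then $x\cap(c_1\cup\dots\cup c_k)=0$ in $H_0(G;\Q[\prod\Omega_i])$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $P'\le P$ have finite index. There is a retraction $r\colon G'\to P'$ with $G'$ of finite index in $G$. Consider the maps $\Q[G/P]\to\Q[G/P']\to\Q[G/G']$, of which the first sends a coset to the sum of its preimages. In homology they induce the transfer from $P$ to $P'$ and the inclusion of $P'$ in $G'$. They send $c$ to a class $a\in H^1(G;\Q[G/G'])=H^1(G')$. For $b_i\in H^1(P')$, the value of $b_1\cdots b_{k-1}$ on the transfer of $x\cap c$ is therefore
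$$\pm\langle a\,r^*b_1\cdots r^*b_{k-1},\,p^!x\rangle=0.$$
This proves (1).

For (2) we use induction on $k$, starting from $\cV_0=0$. As $G$ is finitely generated, $H^1(G;-)$ commutes with direct sums, so we may assume that $\Omega_1=G/P$. Shapiro's lemma identifies the class in question with $\pm(x\cap c_1)\cap(c_2\cup\dots\cup c_k)|_P$. The group $P$ is finitely generated, and a virtual retract of $G$ contained in $P$ is a virtual retract of $P$. So this class vanishes by (1) and the inductive hypothesis.
\end{proof}

Now let $G$ be hyperbolic and virtually compact special. We use the following facts from \cite{HW,Ha}. Quasiconvex subgroups of $G$ are virtual retracts. After passing to a subgroup of finite index, which we now do, $G$ lies in a finitely generated right-angled Coxeter group and acts freely and cocompactly on a convex subcomplex $Z$ of its Davis cube complex $\Delta$. If $K\le G$ is quasiconvex, then any bounded neighbourhood of a $K$--orbit in $Z$ lies in a $K$--cocompact convex subcomplex.

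Let $\overline Z=Z\cup\partial G$, and let $K$ be quasiconvex with limit set $\Lambda$. Then $K$ acts cocompactly on $\overline Z\smallsetminus\Lambda$. Suppose that
$$F\colon\overline Z\smallsetminus\Lambda\to\R^k$$
is continuous, $K$--invariant, and has no zeros in $\partial G\smallsetminus\Lambda$. Then $F$ pulls the generator of $H^k(\R^k,\R^k\smallsetminus0)$ back to a class $\Phi_F\in H^k_c(Z/K)$. A class $x\in H_k(G)$ lifts to a locally finite class $x_K$ on $Z/K$.

\begin{proposition}\label{proper}
If $x\in\cV_k(G)$, then $\langle\Phi_F,x_K\rangle=0$.
\end{proposition}

\begin{proof}
We will replace the coordinates of $F$ by functions whose differentials are periodic under quasiconvex subgroups.

Fix a vertex $o$. We claim there is an $r$ such that, on each closed half-space of $Z$ at distance at least $r$ from $Ko$, one of the $2k$ functions $\pm F_i$ is positive. If not, take a sequence of counterexamples at distances tending to infinity, and translate each by $K$ so that $o$ is its closest point in $Ko$. These convex sets leave every compact set, so by hyperbolicity a subsequence converges to a single point $\zeta\in\partial G$. Quasiconvexity gives $\zeta\notin\Lambda$. As $F(\zeta)\neq0$, this contradicts the continuity of $F$.

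Choose a $K$--cocompact convex subcomplex $D\subseteq Z$ containing the $r$--neighbourhood of $Ko$. Let $S$ be the set of reflections in the hyperplanes of $\Delta$ that are dual to an edge with exactly one endpoint in $D$. A point is \emph{beyond} $s\in S$ if the hyperplane of $s$ separates it from $D$. We use the standard properties of such reflection groups (see \cite[Section 12.1]{DO} and \cite{Ha}):
\begin{itemize}
\item $S$ generates a right-angled Coxeter group $W_S$, in which distinct generators commute exactly when their hyperplanes cross.
\item Each vertex of $\Delta$ is uniquely $wd$ with $w\in W_S$ and $d\in D$. It is beyond $s$ exactly when $w$ has a reduced word beginning with $s$.
\item An edge lies in some $wD$, or joins $wD$ to $wsD$ for some $s\in S$.
\item For $J\subseteq S$, the set $W_JD$ spans a convex subcomplex.
\end{itemize}

If the hyperplane of $s$ meets $Z$, label $s$ by a pair $(i,\epsilon)$ such that $\epsilon F_i>0$ on the closed half-space of $Z$ beyond $s$. Do this $K$--invariantly, and leave the other generators unlabelled. By the Helly property, two crossing hyperplanes that both meet $Z$ cross in $Z$. So generators labelled $(i,+1)$ and $(i,-1)$ never commute.

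Let $J_i$ be the set of generators not labelled $(i,\pm1)$. Define $g_i(wd)=0$ if $w\in W_{J_i}$. Otherwise, let $g_i(wd)=\epsilon$, where $(i,\epsilon)$ is the label of the first letter outside $J_i$ in a reduced word for $w$. This is well defined, since reduced words for $w$ differ by commutations. Extend $g_i$ multi-affinely over the cubes. The function $g_i$ is invariant under the group $P_i=W_{J_i}\rtimes K$, and it is constant on every cube that misses $P_iD$.

Put $H_i=G\cap P_i$. The groups $G$ and $P_i$ have finitely many orbits on the vertices of $Z$ and $P_iD$ respectively, and the ambient Coxeter group acts freely on vertices. So $H_i$ has finitely many orbits on the vertices of $Z\cap P_iD$, which span a convex subcomplex. Hence $H_i$ is quasiconvex, and the closed piecewise polynomial form $dg_i|_Z$ has $H_i$--cocompact support. It defines a class
$$c_i\in H^1_c(Z/H_i)=H^1(G;\Q[G/H_i]).$$
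Moreover $\bigcap H_i=K$. Indeed, if $wh\in\bigcap H_i$ with $w\in W_S$ and $h\in K$, then $w$ involves only unlabelled generators and $wD\subseteq Z$, which forces $w=1$.

Finite intersections of quasiconvex subgroups are quasiconvex, so Lemma \ref{walls}(2) applies. The coefficient of $x\cap(c_1\cup\dots\cup c_k)$ at the orbit of $(H_1,\dots,H_k)$ is, up to sign, the integral of $dg_1\wedge\dots\wedge dg_k$ over $x_K$. This integral is therefore zero.

A cube of $Z$ that misses $D$ lies beyond a labelled generator. On such a cube, $g_i\equiv\epsilon$ and $\epsilon F_i>0$ for some $(i,\epsilon)$. So outside a $K$--cocompact set, $g=(g_1,\dots,g_k)$ takes values in the boundary of $[-1,1]^k$, and the linear homotopy from $g$ to $F$ avoids $0$. Hence $dg_1\wedge\dots\wedge dg_k$ represents $2^k\Phi_F$.
\end{proof}

\begin{theorem}\label{top}
Let $G$ be a torsion free hyperbolic virtually compact special group of cohomological dimension $n$. Then $\cV_n(G)=0$. If $n\le2$, then $G$ is toral, and hence in $\FD$.
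\end{theorem}

\begin{proof}
We may assume that $n\ge2$ and that $G$ acts on $Z$ as above. Let $0\ne x\in H_n(G)$. The functor $H^n(G;-)$ is right exact, so $H^n_c(Z)=H^n(G;\Q G)$ surjects onto $H^n(G)$. Thus some $\Phi\in H^n_c(Z;\Z)$ is nonzero on the lift of $x$.

Since $\overline Z$ is contractible, $H^n_c(Z;\Z)\cong\check H^{n-1}(\partial G;\Z)$. Also $\dim\partial G=n-1$ by Bestvina--Mess \cite{BM}. By Hopf's theorem, the class corresponding to $\Phi$ is induced by a map $\partial G\to S^{n-1}$. Extend this map to $F\colon\overline Z\to\R^n$. Then $\Phi_F=\Phi$, and Proposition \ref{proper} with $K=1$ shows that $x\notin\cV_n(G)$.

The last statement follows by applying this to all finite index subgroups.
\end{proof}

\section{Three-manifold groups}\label{mfdsec}

Three-manifolds are compact and connected. We call one \emph{nonpositively curved} if it admits such a metric. We use geometrization and the following results, all of which are surveyed in \cite{AFW}.
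\begin{enumerate}
\item[(A)] The fundamental group of a finite volume hyperbolic three-manifold is virtually compact special \cite{Ag13,Wi}. Its finitely generated subgroups are separable. Each of them is either a virtual fibre group, or else geometrically finite and a virtual retract \cite{HW,CDW}.
\item[(B)] A closed aspherical three-manifold is nonpositively curved if and only if its fundamental group virtually embeds in a right-angled Artin group. This holds whenever there is a hyperbolic JSJ piece \cite{Ag13,Wi,Le,Li,PW}.
\item[(C)] Given finite covers of the JSJ pieces of a closed orientable aspherical three-manifold, there is a finite regular cover of the manifold whose pieces cover the given ones \cite{WZ}.
\end{enumerate}

\subsection*{Hyperbolic manifolds}

\begin{proposition}\label{hyp}
The fundamental group of a finite volume hyperbolic three-manifold $M$ is toral.
\end{proposition}

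\begin{proof}
It suffices to show that $\cV(M)=0$ for all oriented $M$, and we are free to pass to finite covers.

Suppose that $M$ is closed. Then $\cV_3(M)=0$ by Theorem \ref{top}. Let $x=\PD(\xi)$ with $0\neq\xi\in H^1(M)$. Choose $\gamma\in\pi_1M$ with $\xi(\gamma)\ne0$, and let $K=\langle\gamma\rangle$. The quotient $(\overline{\mathbb H^3}\smallsetminus\Lambda)/K$ is a solid torus. Let $F$ be its projection to the disc factor, composed with an equivariant map $Z\to\mathbb H^3$; the latter is a quasi-isometry and so extends to the boundary. The class $\Phi_F$ is pulled back from the Poincar\'e dual of the core circle. Hence $\langle\Phi_F,x_K\rangle=\pm\xi(\gamma)\neq0$, and $x\notin\cV_2(M)$ by Proposition \ref{proper}.

Now suppose that $M$ has cusps, and let $x=\PD(\xi)$ with $0\ne\xi\in H^1(M,\partial M)$. Choose a closed hyperbolic Dehn filling $\overline M$ whose cores are distinct closed geodesics. If $\xi$ is nonzero in $H^1(M)$, then its extension by zero to $\overline M$ is nonzero, and is dual to the image of $x$. So $x\notin\cV_2(M)$ by the closed case.

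Otherwise $x=\sum n_T[T]$, summed over the boundary tori, with $n_{T_0}\neq n_{T_1}$ for some $T_0$ and $T_1$. Lift the two corresponding cores to $\mathbb H^3$, and choose a round circle separating the endpoints of each lift. By Kahn--Markovic \cite{KM}, this circle is approximated by limit sets of closed quasi-Fuchsian surface subgroups of $\pi_1\overline M$. By separability, such a subgroup is virtually carried by an embedded oriented surface $\overline S$ in a finite cover of $\overline M$. Every surface homotopic to $\overline S$ meets the preimages of both cores.

Among embedded surfaces in this homotopy class, choose $\overline S$ to meet the preimage of all the cores transversely and in as few points as possible. Let $M'$ be the induced cover of $M$, and let $S=\overline S\cap M'$. The connected surface $S$ is incompressible: a compressing curve would bound a disc in $\overline S$ that meets the cores, and exchanging the two discs would reduce the number of intersections. Also $\pi_1S$ is not a virtual fibre group, since its image $\pi_1\overline S$ does not have a normalizer of finite index. So $\pi_1S$ is a virtual retract.

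The intersection of the transfer of $x$ with $S$ is the sum of the boundary circles of $S$, with a circle over $T$ weighted by $n_T$. The weights are not all equal, so this class is nonzero in $H_1(S)$. Apply Lemma \ref{walls}(1) to the class dual to the lifts of $S$. Since $\cV_1(S)=0$, we get $x\notin\cV_2(M)$.
\end{proof}

The next lemma adapts a Dehn filling argument from \cite{PW}. For a finite cover $T'\to T$ of tori, we identify $H^1(T')$ with $H^1(T)$.

\begin{lemma}\label{slope}
Let $T$ be a cusp torus of an oriented finite volume hyperbolic three-manifold $N$, and let $0\neq\delta\in H^1(T)$. There are a finite cover $N'$ and a class $u\in H^1(N')$ that restricts to multiples of $\delta$, not all zero, on the tori over $T$, and to zero on all other boundary tori.
\end{lemma}

\begin{proof}
Let $s$ be the slope killed by $\delta$. Kill a high power of $s$, and a long slope on each other cusp. The result is a cocompact Kleinian group in which the cores $\gamma$ (from $T$) and $\gamma_1,\dots,\gamma_m$ are distinct closed geodesics. The malnormal special quotient theorem \cite{Wi,AGM} and the Dehn filling theorem \cite{Os} show that killing suitable positive powers of the $\gamma_j$ gives a hyperbolic virtually compact special group in which $\gamma$ has infinite order. There $\langle\gamma\rangle$ is a virtual retract, so some element of $R^1$ is nonzero on $\gamma$. Pull it back to $N$. It vanishes on all conjugates of $s$ and of the other cusp groups, because these have finite image.
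\end{proof}

\subsection*{Extending classes across tori}

Call a closed oriented aspherical three-manifold $M$ \emph{standard} if it has at least one JSJ torus, and each piece $M_v$ is either hyperbolic or a product $\Sigma_v\times S^1$ with $\Sigma_v$ orientable of positive genus. Every closed aspherical three-manifold that is not geometric has a standard finite cover (see \cite{AFW}). Let $M$ be standard, and write $f_v$ for the fibre of a product piece.

Since $\Sigma_v$ has positive genus, it has a connected cover $\Sigma'$ of any given degree that is trivial over each boundary circle. We will use such covers together with the following fact.
\begin{itemize}
\item[$(*)$] Classes $\delta_j$ on the boundary tori of $\Sigma'\times S^1$ come from $H^1(\Sigma'\times S^1)$ if and only if they agree on the fibre and $\sum_j\delta_j(c_j)=0$, where the $c_j$ are the oriented boundary circles of $\Sigma'$.
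\end{itemize}

\begin{definition}
A \emph{labelled cover} of $M_v$ is a pair $(N,u)$, where $N$ is a connected finite cover of $M_v$ and $u\in H^1(N)$. Its \emph{boundary values} are the restrictions $u|_{T'}$ to the boundary tori $T'$ of $N$. Its \emph{boundary measure} is
$$\partial(N,u)=\sum_{T\subseteq\partial M_v}\ \sum_{T'\to T}\deg(T'/T)\,[u|_{T'}]\ \in\bigoplus_{T\subseteq\partial M_v}\Q[H^1(T)].$$
A \emph{matching} is a nonnegative rational combination of labelled covers of the pieces whose total boundary measures on the two sides of each JSJ torus agree.
\end{definition}

\begin{lemma}\label{matching}
If $(N,u)$ occurs in a matching with positive weight, then $u$ extends. Conversely, a class on a finite cover of $M$ restricts to a matching on the pieces of that cover.
\end{lemma}

\begin{proof}
The converse is clear. Given a matching, use (C) to find a finite regular cover $\widehat M$ whose pieces cover all the $N$ that occur. For each piece $\widehat M_v$ and each $(N,u)$ over $M_v$, pull $u$ back along every covering map $\widehat M_v\to N$ over $M_v$, and give each pullback the weight of $(N,u)$. Exactly $\deg(T'/T)$ of these maps send a given boundary torus over $T$ to $T'$. So, after clearing denominators, these measures satisfy the hypothesis of Lemma \ref{glue} on $\widehat M$ with $k=1$. A conjugate of the resulting class extends $u$.
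\end{proof}

\begin{lemma}\label{extend}
Let $(N,u)$ be a labelled cover of $M_v$, each of whose boundary values extends. If $M_v$ is a product, assume that $u(f_v)=0$. Then $u$ extends.
\end{lemma}

\begin{proof}
Call a class $\delta$ on a boundary torus $T$ of $M_v$ \emph{admissible} if $M_v$ is hyperbolic or $\delta(f_v)=0$. For each nonzero admissible $\delta$, there is a labelled cover whose boundary values are multiples of $\delta$, not all zero, over $T$, and are zero elsewhere. This follows from Lemma \ref{slope} in the hyperbolic case, and from $(*)$ for a double cover in the product case.

The group semiring $\mathcal S=\Q_{\ge0}[\Q_{>0}^\times]$ acts on combinations of labelled covers, and on measures, by rescaling labels. The action commutes with $\partial$ and preserves matchings. Write
$$(N,u)^\pm=(N,u)+(N,-u),\qquad m(\delta)=[\delta]+[-\delta]-2[0],$$
and let $\equiv$ denote equality modulo multiples of $\partial(M_v,0)$. For any labelled cover,
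$$\partial(N,u)^\pm\equiv\sum_{T'}\deg(T'/T)\,m(u|_{T'}).$$
So for each nonzero admissible $\delta$, there is a nonzero $\varphi_\delta\in\mathcal S$ such that $\varphi_\delta m(\delta)$ is equivalent to the boundary measure of a nonnegative combination.

Each boundary value $\delta$ of $u$ extends, so it is a boundary value of some labelled cover of $M_v$ that occurs in a matching. All boundary values of that cover are admissible, because in the product case they share the fibre value $\delta(f_v)=0$. Symmetrize these matchings and add large multiples of them. We obtain a matching $\beta$ containing a combination $w$ of labelled covers of $M_v$ such that
$$\partial w\equiv\partial(N,u)^\pm+\sum_jn_j\,m(\delta_j),$$
with $n_j\ge0$ and the $\delta_j$ nonzero and admissible.

Put $\varphi=\prod_j\varphi_{\delta_j}$. Then $\partial(\varphi w)\equiv\partial(\varphi(N,u)^\pm+z)$ for some nonnegative combination $z$. In $\varphi\beta$, replace $\varphi w$ by $\varphi(N,u)^\pm+z$. Add a large multiple of the matching given by $0\in H^1(M)$, and then adjust the weight of $(M_v,0)$. The result is a matching, so a nonzero multiple of $u$ extends.
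\end{proof}

\begin{definition}
A JSJ torus $T$ is \emph{good} if every element of $H^1(T)$ extends. A product piece $M_v$ is \emph{good} if some element of $R^1(\pi_1M)$ is nonzero on $f_v$. Other tori and product pieces are \emph{bad}.
\end{definition}

These properties do not change in finite covers. All tori adjacent to a bad piece are bad.

\begin{theorem}\label{npc}
Let $M$ be an aspherical three-manifold that is closed and nonpositively curved, or has nonempty boundary. Then $\pi_1M$ is toral.
\end{theorem}

\begin{proof}
Suppose that $M$ is closed. If it is geometric, then it is hyperbolic or finitely covered by the product of a surface and a circle, and we are done. So assume that $M$ is standard.

By (B) and \cite{Ag08}, $\pi_1M$ is virtually RFRS. Hence each nontrivial element has a power that is nonzero in the rational homology of some finite index subgroup. The classes in $H^1(T)$ that extend therefore have trivial annihilator, and every JSJ torus is good.

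By Lemma \ref{extend}, all of $R^1(\pi_1M_v)$ extends when $M_v$ is hyperbolic. The same holds for a product piece: first subtract a class that extends and has the same value on the fibre. The pieces have toral fundamental groups by Proposition \ref{hyp}, so Theorem \ref{comb} applies.

Suppose now that $\partial M\neq\emptyset$. It suffices to show that $\cV_2(M)=0$ for all oriented $M$ of this kind. Cutting along compressing discs writes $\pi_1M$ as a free product. Using the retractions to its factors, we may assume that $\partial M$ is incompressible and contains no sphere.

By Myers \cite{My}, a second copy of $M$ contains a knot whose exterior is irreducible with incompressible boundary. Replace a neighbourhood of this knot by the exterior of the figure eight knot, and call the result $W$. Then $N=M\cup_{\partial M}W$ is closed and aspherical and has a hyperbolic piece, so $\cV_2(N)=0$. The map $H_3(N)\to H_3(N,M)=H_3(W,\partial W)$ is onto, so $H_2(M)\to H_2(N)$ is injective. Hence $\cV_2(M)=0$.
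\end{proof}

\subsection*{Graph manifolds}

Now let $M$ be standard with only product pieces, and orient the fibres. Let $T$ be a boundary torus of $M_v$, with $M_w$ on its other side. Put $q_T=1/(f_w\cdot f_v)$, where the intersection number is taken in $T$ with its boundary orientation. This number is the same when computed from the other side. The \emph{charge} $\kappa_v$ is defined by
\begin{equation}\label{charge}
\sum_{T\subseteq\partial M_v}q_Tf_w=\kappa_vf_v\qquad\text{in }H_1(M_v).
\end{equation}
This is the relation that the boundary circles of $\Sigma_v$ sum to zero, written in the bases $f_v,f_w$.

\begin{definition}
A JSJ torus is \emph{internal} if $\kappa_v\kappa_w>0$. A \emph{block} is a component of the graph whose vertices are the pieces and whose edges are the internal tori. A block $B$ is \emph{singular} if the quadratic form
$$H_B(a)=\sum_{v\in B}|\kappa_v|a_v^2-2\sum_{T\in B}|q_T|a_va_w$$
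is degenerate. Let $M^+$ be obtained from $M$ by cutting along the internal tori and discarding the pieces in nonsingular blocks.
\end{definition}

The first half of the next proof recovers one direction of the criterion for nonpositive curvature in \cite{BS}.

\begin{lemma}\label{good}
Suppose that $M$ is not nonpositively curved. Then the good pieces are those in singular blocks, and the good tori are the non-internal tori between good pieces. At least one torus is bad.
\end{lemma}

\begin{proof}
Consider real solutions $(A_v,C_T)$ of the equations
\begin{equation}\label{bkn}
\kappa_vA_v=\sum_{T\subseteq\partial M_v}q_TC_T,
\end{equation}
with one unknown for each piece and each JSJ torus. Put $G_T=\left(\begin{smallmatrix}A_v&C_T\\C_T&A_w\end{smallmatrix}\right)$.

Suppose all the $G_T$ were positive definite. As Gram matrices of $f_v,f_w$, they would define flat metrics on the tori. In each piece, the fibre would have the same length on all boundary tori, and its inner products with the boundary circles of $\Sigma_v$ would sum to zero. Such metrics extend to a nonpositively curved metric that is locally a product on each piece \cite{Le,BS}. So there is no such solution.

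By the separating hyperplane theorem, there are positive semidefinite matrices $Q_T$, not all zero, with $\sum\operatorname{tr}(Q_TG_T)=0$ for every solution. This linear functional is a combination of the equations \eqref{bkn}, say with coefficients $\lambda_v$. Thus the diagonal entries of the $Q_T$ at $v$ sum to $\lambda_v\kappa_v$, and
$$2Q_T^{12}=-(\lambda_v+\lambda_w)q_T.$$
If $\lambda_v\kappa_v=0$, then the diagonal entries at $v$ vanish, so $\lambda_w=-\lambda_v$ for every neighbour $w$. In particular, if one $\lambda_v$ vanished then all would, and so would all the $Q_T$. Let $s_v$ be the sign of $\lambda_v$. Then $s_v\kappa_v=|\kappa_v|$, and $s_v=s_w$ exactly when $T$ is internal. For $a\ge0$, two applications of the arithmetic--geometric mean inequality give
$$\sum_v|\kappa_v|a_v^2=\sum_T\Big(\frac{Q_T^{11}a_v^2}{|\lambda_v|}+\frac{Q_T^{22}a_w^2}{|\lambda_w|}\Big)\ge\sum_T\frac{2|Q^{12}_T|a_va_w}{\sqrt{|\lambda_v\lambda_w|}}\ge2\sum_{T\text{ internal}}|q_T|a_va_w.$$
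So every $H_B$ is positive semidefinite.

Let $b$ be a class on a finite cover of $M$. Summing over the pieces $N$ above $M_v$ and the tori $T'$ above $T$, set
$$A_v=\sum_N\deg(N/M_v)\,b|_N(f_v)^2,\qquad C_T=\sum_{T'}\deg(T'/T)\,b|_{T'}(f_v)\,b|_{T'}(f_w).$$
Transferring \eqref{charge} to each $N$ shows that this solves \eqref{bkn}, and each $G_T$ is positive semidefinite. A suitable finite sum of these solutions has $A_v>0$ for all good pieces, and $G_T$ definite for all good tori. In particular, some torus is bad. For this sum, put $a_v=\sqrt{A_v}$. Multiplying \eqref{bkn} by $s_v$ and adding gives
$$\sum_v|\kappa_v|a_v^2\le2\sum_{T\text{ internal}}|q_TC_T|\le2\sum_{T\text{ internal}}|q_T|a_va_w.$$
Since the $H_B$ are semidefinite, equality holds throughout. So $a$ vanishes on nonsingular blocks, and $G_T$ is degenerate for internal $T$. These pieces and tori are therefore bad.

Conversely, let $B$ be singular. By the Perron--Frobenius theorem, the kernel of $H_B$ contains a positive rational vector $a$. Extend it by zero to the other blocks. For each $v$ and each sign $\epsilon$, take a double cover of $M_v$ as in $(*)$, and prescribe the value $\epsilon a_v$ on $f_v$. Over an internal torus, prescribe the value $\epsilon s_v\operatorname{sign}(q_T)a_w$ on both copies of $f_w$. Over any other torus, prescribe $a_w$ on one copy and $-a_w$ on the other. By \eqref{charge} and the choice of $a$, condition $(*)$ holds. The resulting labelled covers form a matching, so the pieces of $B$ are good. On a torus between two different singular blocks, we obtain the values $(a_v,0)$ from one block and $(0,a_w)$ from the other, so that torus is good.
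\end{proof}

We now show that badness restricts all unitary representations.

\begin{lemma}\label{spectrum}
Let $\rho$ be a finite dimensional unitary representation of $\pi_1M$. If $T$ is bad, then no injective character of $\pi_1T$ occurs in $\rho$. If $M_v$ is bad, then the eigenvalues of $\rho(f_v)$ are roots of unity.
\end{lemma}

\begin{proof}
Let $\ell\colon U(1)\to\Q$ be any homomorphism of abstract groups. An eigenspace of $\rho(f_v)$, of dimension $d$ say, is invariant under $\pi_1M_v$. On each boundary torus it splits into $d$ characters $\chi$. Assign the classes $\ell\circ\chi$ to the $d$ copies of that torus in a degree $d$ cover as in $(*)$. These classes agree on the fibre. Their values on the boundary circles sum to zero, because the determinant on the eigenspace is a character of $\pi_1M_v$. So they are the boundary values of a labelled cover.

Add these labelled covers over all pieces and all eigenspaces. On either side of a torus $T$ the boundary measure is $\sum_\chi[\ell\circ\chi]$, where $\chi$ runs with multiplicity over the characters in $\rho|_{\pi_1T}$. We thus have a matching, and every $\ell\circ\chi$ extends.

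If $\chi$ is injective, then the classes $\ell\circ\chi$ span $H^1(T)$ as $\ell$ varies, so $T$ is good. If $\chi(f_v)$ has infinite order, then $\ell(\chi(f_v))\neq0$ for some $\ell$, so $M_v$ is good.
\end{proof}

\begin{theorem}\label{graph}
Let $M$ be a standard graph manifold that is not nonpositively curved. Then $\cU(M)=\cV(M)$,
$$\cV_2(M)=\PD\big(\ker(H^1(M)\to H^1(M^+))\big),$$
and $\cV_3(M)=0$ if and only if $M^+\ne\emptyset$. Consequently, $\pi_1M$ is in $\FD$ if and only if every block is singular and every internal torus separates $M$.
\end{theorem}

\begin{proof}
By Lemma \ref{good}, cutting $M$ along the bad tori leaves $M^+$ and the bad pieces. Also, since $\Sigma_v$ has positive genus, $\PD(f_v)$ is a product of two degree one classes supported in $M_v$.

First let $x=\PD(\xi)\in\cV_2(M)$. Then $\xi(f_v)=0$ for all $v$. So $\xi$ vanishes on every JSJ torus, and $x$ comes from the pieces. Let $\gamma$ be a loop in $M^+$, and put $\alpha=\PD(\gamma)$. This class vanishes on the bad pieces and bad tori. On a good piece it equals $u\theta$, where $u\in H^1(\Sigma_v)$ and $\theta$ generates $H^1(S^1)$. The class $u$ vanishes on the bad tori because $\alpha$ does, so it extends by Lemma \ref{extend}. In $R^2(\pi_1M_v)$ we have $u\theta=ub$ for any $b$ with $b(f_v)=1$, and we may choose a $b$ that extends. Proposition \ref{artinrees} now gives $\xi(\gamma)=\pm\langle\alpha,x\rangle=0$.

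Conversely, suppose that $\xi$ vanishes on $M^+$. It vanishes on the fibres of bad pieces by definition, and hence on every JSJ torus. Let $\alpha\in H^2(M)$ vanish on the bad tori and bad pieces. Then $\alpha$ is dual to a cycle that misses the bad tori, and whose part in each bad piece is homologous into the boundary of that piece. So $\xi$ vanishes on this cycle, and $\langle\alpha,\PD(\xi)\rangle=0$. It follows that $\PD(\xi)$ is a combination of bad tori and of classes from bad pieces. The second homology of a piece is spanned by tori $c\times f_v$. Lemmas \ref{spectrum} and \ref{obstruction} therefore give $\PD(\xi)\in\cU(M)$.

We turn to degree three. If $M_v$ is good, then in some finite cover there is a class $b$ that is nonzero on a fibre $f$. The product $b\cdot\PD(f)$ shows that $\cV_3(M)=0$.

Suppose instead that all pieces are bad, and consider a family with connected parameter space. The characteristic polynomial of $\rho(f_v)$ is continuous in the parameter and takes countably many values, so it is constant. Hence there is an $m>0$ such that the family kills every $f_v^m$. For each JSJ torus, let $F_T$ be the finite group $\pi_1T/\langle f_v^m,f_w^m\rangle$. Form a space $Y$ from the spaces $\Sigma_v\times B(\Z/m)$ by attaching each boundary component $S^1\times B(\Z/m)$ to the appropriate $BF_T$ with a mapping cylinder. The natural map $M\to Y$ induces the quotient by the normal closure of the $f_v^m$, so the family is pulled back from $Y$. The Mayer--Vietoris sequence gives $H_3(Y)=0$. Thus $[M]\in\cU(M)$.

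We have now computed $\cV(M)$ and shown that $\cV(M)\subseteq\cU(M)$; the reverse inclusion is Lemma \ref{natural}. For the last statement, note that a bad piece has positive genus, and so supports a nonzero class that vanishes on $M^+$. If all pieces are good, then $H^1(M)\to H^1(M^+)$ is injective exactly when no embedded cycle in the JSJ graph uses an internal torus.
\end{proof}

\subsection*{The classification}

Three geometries remain.

\begin{proposition}\label{geom}
If $M$ is a closed $\mathrm{Nil}$, $\widetilde{SL_2}$ or $\mathrm{Sol}$ manifold, then
$$\cU(M)=\cV(M)=H_2(M)\oplus H_3(M).$$
In particular, the integral Heisenberg group is not in $\FD$.
\end{proposition}

\begin{proof}
It suffices to show that $H_2\oplus H_3\subseteq\cU$ in a finite cover. Let $\rho$ have dimension $n$.

In the first two cases, we may take $M$ to be a circle bundle with Euler number $e\ne0$ over a closed oriented aspherical surface. If $f$ is the fibre, then $f^e$ is a product of commutators. Taking determinants on the eigenspaces of $\rho(f)$ gives $\rho(f)^{e\,n!}=1$. So families factor through an extension of the surface group by a finite group. The groups $H_2(M)$ and $H_3(M)$ map to zero in the homology of the surface, and hence in that of this extension.

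In the last case, take $M$ to be a torus bundle with Anosov monodromy $A$. The characters of the fibre that occur in $\rho$ are permuted by $A$, so their orders divide $\det(A^{n!}-1)$. Hence families factor through a virtually cyclic group.
\end{proof}

\begin{theorem}\label{main}
Let $M$ be a compact aspherical three-manifold. Then $\cU(M)=\cV(M)$, and the following are equivalent.
\begin{enumerate}
\item $\pi_1M$ is toral.
\item Every finite index subgroup of $\pi_1M$ is in $\FD$.
\item $M$ has nonempty boundary or is nonpositively curved.
\end{enumerate}
If these conditions fail, then either Proposition \ref{geom} applies to $M$, or $M$ has a finite cover $p\colon M'\to M$ to which Theorem \ref{graph} applies. In the latter case $\cU(M)=(p^!)^{-1}\cU(M')$.
\end{theorem}

\begin{proof}
We have seen that (3) implies (1) and that (1) implies (2). If (3) fails, the stated alternative follows from geometrization and (B). Lemma \ref{natural} then gives the formula for $\cU(M)$, and the equality $\cU(M)=\cV(M)$ in all cases.

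It remains to see that (2) fails when (3) does. In the geometric case, take an orientable cover. Otherwise $M'$ has a bad torus. Glue together connected double covers of its pieces, trivial over their boundaries. In the resulting cover, the bad torus lifts to nonseparating bad tori. Their classes are nonzero, and lie in $\cU$ by Lemmas \ref{spectrum} and \ref{obstruction}.
\end{proof}

A finitely generated torsion free three-manifold group is a free product of fundamental groups of compact aspherical three-manifolds. A free product is in $\FD$ exactly when its factors are, by \cite[Section 3]{RWY} and Lemma \ref{natural}. So Theorem \ref{main} decides membership in $\FD$ for all three-manifold groups.

\begin{example}
Let $M$ be the mapping torus of the Dehn twist about an essential simple closed curve $c$ in a closed oriented surface of genus at least two. There is a single JSJ torus $T$. If $c$ separates, there are two pieces, each of charge $q_T=\pm1$, and $H_B=(a_v-a_w)^2$. Otherwise there is one piece, of charge $2q_T$, and $H_B=0$.

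In both cases \eqref{bkn} forces $G_T$ to be degenerate. So $T$ is bad, and $M$ is not nonpositively curved by the proof of Theorem \ref{npc}. Theorem \ref{graph} shows that $\pi_1M$ is in $\FD$ if and only if $c$ separates. Combined with Theorem \ref{main}, this shows that $\FD$ is not closed under passage to subgroups of finite index.
\end{example}

\subsection*{Closing remarks}

We collect the main examples.

\begin{corollary}
The following groups are toral, so they and their finite index subgroups are in $\FD$:
\begin{itemize}
\item Fundamental groups of compact aspherical three-manifolds that have nonempty boundary or are nonpositively curved.
\item Limit groups.
\item Hyperbolic groups of the form $F_n\rtimes\Z$, and torsion free finitely presented $C'(1/6)$ groups.
\item Torsion free hyperbolic one-relator groups that are virtually compact special.
\end{itemize}
\end{corollary}

\begin{proof}
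The first case is Theorem \ref{npc}. Limit groups are built from free, free abelian and surface groups by finitely many splittings over trivial or cyclic subgroups, and their finitely generated subgroups are virtual retracts \cite{Wil}. So Theorem \ref{comb} applies inductively. The remaining groups are hyperbolic of cohomological dimension at most two. Those in the third item are virtually compact special by \cite{HaW,Wi04,Ag13}, so Theorem \ref{top} applies to all of them.
\end{proof}

According to the preprints \cite{OA1,OA2}, every finitely generated one-relator group without Baumslag--Solitar subgroups is hyperbolic and virtually compact special. The last item then includes all torsion free groups of this kind. Nothing else in this paper depends on those preprints.

Our methods leave the following open.

\begin{questions}\leavevmode
\begin{itemize}
\item Is every virtually compact special group toral? We do not know this even for hyperbolic groups, in degrees strictly between one and the top degree. The proof of Proposition \ref{artinrees} needs $\Lambda^kS_e\to H^k(Y_e)$ to be injective, and this fails for the edge groups of a general cubical hierarchy.
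\item Is every torsion free one-relator group that contains a Baumslag--Solitar subgroup in $\FD$?
\item Is there a group with finite classifying space for which $\cU\neq\cV$?
\end{itemize}
\end{questions}

\end{document}
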